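\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dom}{\operatorname{dom}}
\begin{document}

\title[Nondegeneracy and Gradients on Sierpinski Gaskets]{Nondegeneracy and Gradients on Sierpinski Gaskets of Every Dimension and Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80.}
\keywords{derivatives on fractals, harmonic function, nondegenerate harmonic structure, fractal Laplacian, Sierpinski gasket}

\begin{abstract}
In this paper, we study the pointwise gradient on the $d$-dimensional level $l$ Sierpinski gasket. The gradient can be defined only if the harmonic structure is nondegenerate. Hino conjectured that this always holds, and for $d=2$ it was proved by planar topology. We prove the conjecture for all $d$ and $l$. We then show that a self-similar measure for which every function in the domain of the Laplacian is differentiable everywhere exists if and only if $l>d$. For $l\le d$ we find a measure for which differentiability holds almost everywhere. For the standard measure we obtain differentiability almost everywhere when $l$ is large. Furthermore, we give degenerate harmonic structures with full symmetry in every dimension $d\ge3$, which is impossible in the plane.
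\end{abstract}
\maketitle

\section{Introduction}

Kigami's theory [Ki2] provides an energy and a Laplacian on a large class of p.c.f. (post critically finite) self-similar sets. A first order derivative is not part of the construction, and several have been proposed. Kusuoka [Ku] and Hino [H1] obtain one almost everywhere with respect to the energy measures. Strichartz [S1] defined derivatives at the vertices, and Cao and Qiu [CQ1] studied their boundedness and continuity. Teplyaev [T] defined a gradient at an arbitrary point, as the limit of the harmonic functions that interpolate the given function on smaller and smaller cells.

The last definition requires the harmonic structure to be \textit{nondegenerate}: no nonconstant harmonic function may be constant on a cell. As pointed out at the end of [CQ1], nondegeneracy is a real restriction, and it fails for the Vicsek set. Hino [H1, H2] conjectured that it holds for the Sierpinski gaskets of all levels. Tsougkas [Ts] proved this in dimension two by Tutte's spring theorem, and Cao and Qiu [CQ2] gave a direct topological proof. For level two in any dimension it is an explicit calculation. The general higher-dimensional case was left open in [Ts].

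In this paper, we prove the conjecture in all dimensions, and use the proof to decide when the gradient exists.

Fix integers $d\ge2$ and $l\ge2$, and put $N=d+1$. Let $e_1,\dots,e_N$ be the standard basis of $\mathbb R^N$, and let
$$\Lambda_n=\{x\in\mathbb Z_{\ge0}^N:\ x_1+\dots+x_N=n\}.$$
For $y\in\Lambda_{l-1}$ put $F_y(x)=(x+y)/l$. The \textit{$d$-dimensional level $l$ Sierpinski gasket} is the nonempty compact set $K$ with $K=\bigcup_yF_yK$. Its boundary is $V_0=\{v_1,\dots,v_N\}$, where $v_j=e_j$. For a word $w=(w_1,\dots,w_n)$ we write $F_w=F_{w_1}\circ\dots\circ F_{w_n}$, and we put $V_n=\bigcup_{|w|=n}F_wV_0$.

Let $\mathcal E_0(f)=\sum_{a<b}(f(v_a)-f(v_b))^2$. By symmetry, there is $r\in(0,1)$ such that the minimum of $\sum_y\mathcal E_0(f\circ F_y)$, over all extensions of given boundary values to $V_1$, is $r\mathcal E_0(f)$. This is the \textit{standard harmonic structure}, which we use unless we say otherwise. We write $\mathcal E$ for its Dirichlet form. The books [Ki2] and [S2] contain the basic theory.

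Let $h_i$ be the harmonic function with $h_i(v_j)=\delta_{ij}$. We identify a harmonic function modulo constants with the vector of its boundary values minus their mean. Such vectors form the space $\mathbb R^N_0=\{c:\sum c_j=0\}$, on which we use the norm $\|c\|=\sum|c_j|$. By the maximum principle, this norm is comparable to the oscillation on $K$. The map $h\mapsto h\circ F_y$ induces a linear map $A_y$ of $\mathbb R_0^N$, given by
$$(A_yc)_j=\sum_ic_iB_{ij}(y),\qquad B_{ij}(y)=h_i(F_yv_j)-\frac1N\sum_ah_i(F_yv_a).$$
Nondegeneracy means that every $A_y$ is invertible.

\textbf{Definition 1.1.} \textit{For $y\in\Lambda_{l-1}$, choose $k$ such that $y_k$ is a smallest coordinate of $y$, and put
$$m(y)=\min_{i\ne k}\bigl(B_{kk}(y)-B_{ik}(y)\bigr).$$}

By symmetry, $m(y)$ does not depend on the choice of $k$. Our main result is the following.

\textbf{Theorem 1.2.} \textit{For all $d\ge2$ and $l\ge2$, the standard harmonic structure is nondegenerate. More precisely, for every $y\in\Lambda_{l-1}$ we have $m(y)>0$, $\det A_y>0$, and
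\begin{equation}\label{main}
\|A_yc\|\ge m(y)\|c\|\qquad\text{for all }c\in\mathbb R_0^N.
\end{equation}}

For $d=2$, every harmonic structure on $K$ is nondegenerate [CQ2]. The next theorem shows that for $d\ge3$ no argument using only topology and symmetry can prove Theorem 1.2.

\textbf{Theorem 1.3.} \textit{If $d\ge3$ and $l\ge3d+8$, then $K$ has a degenerate regular harmonic structure that is invariant under all permutations of the coordinates.}

We now turn to gradients. Let $\mu$ be a self-similar measure with positive weights $\mu_y$. Let $\Delta_\mu$ be the corresponding Laplacian, where $f\in\dom(\Delta_\mu)$ requires $\Delta_\mu f$ to be continuous. An \textit{address} is a sequence $\omega=(\omega_1,\omega_2,\dots)$ in $\Lambda_{l-1}$. The cells $K_n=F_{\omega_1\dots\omega_n}K$ shrink to a point of $K$, and only the junction vertices have more than one address. ``Almost every'' refers to the product measure with weights $\mu_y$, which projects to $\mu$.

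\textbf{Definition 1.4.} \textit{Let $f\in C(K)$, and let $T_n$ be the harmonic function on $K$ that agrees with $f$ on $F_{\omega_1\dots\omega_n}V_0$. It exists and is unique by Theorem 1.2. We say that $f$ has a gradient at $\omega$ if $T_n$ converges to a harmonic function $T_\omega f$. We say that $f$ is differentiable at $\omega$ if, in addition,
$$\sup_{K_n}|f-T_\omega f|=o(\osc_{K_n}h)\qquad\text{for every nonconstant harmonic }h.$$}

Modulo constants, $T_\omega f$ is the gradient of [T]. Its existence was studied for $l=2$ in [S1, T, BFMRS]. For general nondegenerate fractals, Teplyaev [T] and Pelander and Teplyaev [PT] obtained differentiability theorems under hypotheses on the inverse matrices or on their Lyapunov exponents. These hypotheses have to be checked for each fractal. For the gaskets we can decide the question of everywhere differentiability completely. Let $\mu^*$ be the self-similar measure with weights
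$$\mu_y^*=m(y)\Big/\sum_{y'}m(y').$$

\textbf{Theorem 1.5.} \textit{(a) If $l>d$, then every $f\in\dom(\Delta_{\mu^*})$ is differentiable at every address, and $T_\omega f$ depends continuously on $\omega$.}

\textit{(b) If $l\le d$, then at almost every address every $f\in\dom(\Delta_{\mu^*})$ is differentiable.}

\textit{(c) If $l\le d$, then for every self-similar measure $\mu$ there is a function in $\dom(\Delta_\mu)$ that has no gradient at some address.}

The \textit{standard measure} is the one with equal weights. It coincides with $\mu^*$ when $l=2$.

\textbf{Theorem 1.6.} \textit{For each $d$ there is $l_0(d)$ with the following property. If $l\ge l_0(d)$ and $\mu$ is the standard measure, then at almost every address every $f\in\dom(\Delta_\mu)$ is differentiable.}

The proofs rest on one observation. On the half of the gasket where $x_i\ge x_k$, the level one gradient of $h_i-h_k$ solves a cooperative system, and so it stays in a fixed cone. Arguments with invariant cones of gradients are familiar from the hot spots problem [BB, AB], and reflections have been used on fractals since Lindstr\o m [L]. The threshold $l>d$ comes from an exact identity for the numbers $m(y)$.

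Theorems 1.2 and 1.3 are proved in Section 3, Theorem 1.5 in Section 4, and Theorem 1.6 in Section 5. Section 4 also contains the consequence for energy measures that motivated Hino's conjecture.

\section{Basic results on the level one graph}

In this section, we describe harmonic extension as a problem on a lattice simplex.

We make $\Lambda_n$ a graph by joining $x$ to $x-e_a+e_b$ whenever $x_a>0$ and $b\ne a$. It is connected, and its degrees are at most $N(N-1)$. Put
$$Lf(x)=\sum_{x'\sim x}(f(x')-f(x)),\qquad \mathcal D(f,g)=-\sum_xg(x)Lf(x).$$
We identify $V_1$ with $\Lambda_l$ by letting $F_yv_j$ correspond to $y+e_j$. Thus $v_j$ is the \textit{corner} $le_j$, and the cell $y\in\Lambda_{l-1}$ has the vertices $y+e_1,\dots,y+e_N$. For a function $f$ on $\Lambda_l$, put
$$J_jf(y)=f(y+e_j)-\frac1N\sum_af(y+e_a).$$
Then $\sum_jJ_jf=0$ and $B_{ij}=J_jh_i$.

Each edge of $\Lambda_l$ lies in exactly one cell, so
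$$\mathcal D(f,g)=\sum_y\mathcal E_0(f\circ F_y,g\circ F_y)=N\sum_y\sum_jJ_jf(y)\,g(y+e_j).$$
If $h$ is harmonic, then $\mathcal D(h,g)=r\mathcal E_0(h,g)$. Hence for every $g$ on $\Lambda_l$,
\begin{equation}\label{flux}
\sum_y\sum_jB_{ij}(y)\,g(y+e_j)=r\Bigl(g(le_i)-\frac1N\sum_ag(le_a)\Bigr).
\end{equation}

The following notation is used throughout the paper. Given $i\ne k$, let $\sigma$ exchange the $i$-th and $k$-th coordinates, and put
$$s(x)=x_i-x_k,\qquad u=h_i-h_k.$$
We call $f$ \textit{odd} if $f\circ\sigma=-f$. The function $u$ is odd, and on $\Lambda_l$,
\begin{equation}\label{Lu}
Lu=-Nr\,(1_{\{le_i\}}-1_{\{le_k\}}).
\end{equation}
An edge changes $s$ by at most $2$, and by exactly $2$ only in the directions $\pm(e_i-e_k)$. Therefore
\begin{equation}\label{cross}
x'\sim x,\quad s(x)>0>s(x')\quad\Longrightarrow\quad s(x)=1,\quad x'=\sigma x.
\end{equation}

\textbf{Lemma 2.1.} \textit{Let $f$ be odd on $\Lambda_l$, and let $\Omega\subset\{s>0\}$. Suppose that $Lf\le0$ on $\Omega$, and that $f\ge0$ at the points of $\{s>0\}\setminus\Omega$ adjacent to $\Omega$. Then $f\ge0$ on $\Omega$.}

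\textit{Proof.} Suppose $E=\{x\in\Omega:f(x)<0\}$ is not empty. If $x\in E$ has a neighbor $x'\notin E$, then $f(x')\ge0$, by the hypothesis, oddness and \eqref{cross}. Such a pair exists, since the graph is connected. The edges inside $E$ cancel in $\sum_{x\in E}Lf(x)$, so this sum is positive. This is a contradiction. $\Box$

\textbf{Lemma 2.2.} \textit{(a) We have $u(x)\ge N^{2-2l}$ for all $x\in\Lambda_l$ with $s(x)>0$.}

\textit{(b) Let $f\in C(K)$ be odd and harmonic on each cell of level one. If $f\ge0$ on $V_1\cap\{s>0\}$, then $f\ge0$ on $K\cap\{s\ge0\}$.}

\textit{Proof.} (a) By Lemma 2.1 and \eqref{Lu}, $u\ge0$ on $\{s>0\}$. At a point $x$ of this set, $Lu(x)\le0$, and the only possible negative value at a neighbor is $u(\sigma x)=-u(x)$. So $N^2u(x)\ge u(x')$ for every neighbor $x'$. We can go from $x$ to $le_i$ in at most $l-1$ steps that increase the $i$-th coordinate, and $u(le_i)=1$.

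(b) Cells with $s(y)\le-1$ do not meet $\{s>0\}$. On a cell with $s(y)\ge1$, the boundary values of $f$ are nonnegative, and hence so is $f$. If $s(y)=0$, then $f\circ F_y=f(y+e_i)\,u$, and $F_y$ preserves the sign of $s$. By (a), the function $u$ also satisfies the hypothesis. Induction on $n$, for all such functions at once, gives $f\ge0$ on $V_n\cap\{s>0\}$. The claim follows by continuity and oddness. $\Box$

The cells form the graph $\Lambda_{l-1}$, so $L$ also acts on the functions $J_jf$. It commutes with $J_j$ up to terms supported on the faces of the simplex. Put $Z(y)=\{a:y_a=0\}$.

\textbf{Lemma 2.3.} \textit{For every $f$ on $\Lambda_l$ and every $y\in\Lambda_{l-1}$,
$$J_j(Lf)(y)=L(J_jf)(y)-N\,1_{\{j\in Z(y)\}}J_jf(y)+\sum_{a\in Z(y)}J_af(y).$$}

\textit{Proof.} Every step $e_b-e_a$ that is allowed at $y$ is allowed at $y+e_j$. There are further steps at $y+e_j$ only if $y_j=0$, and they lead to the other vertices of the cell $y$. Hence
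$$Lf(y+e_j)=L[f(\cdot+e_j)](y)-N\,1_{\{j\in Z(y)\}}J_jf(y).$$
Now subtract the mean of this identity over $j$. $\Box$

\textit{Remark.} The operator $L$ generates Spitzer's zero range process with constant rate on the complete graph. In that language, Lemma 2.3 describes a second class particle.

\section{Nondegeneracy of the harmonic structure}

We prove Theorem 1.2 in this section, and then construct the examples in Theorem 1.3. The main step is the following comparison between the rows of $B(y)$.

\textbf{Proposition 3.1.} \textit{Let $i\ne k$ and $y_i\ge y_k$. Then
$$B_{ij}(y)\le B_{kj}(y)\quad\text{for all }j\ne i,\qquad\text{and}\qquad B_{kk}(y)-B_{ik}(y)\ge N^{-3l}.$$}

\textit{Proof.} For $j\ne i$ put $p_j=-J_ju=B_{kj}-B_{ij}$. We must show that $p_j\ge0$ and $p_k\ge N^{-3l}$ on $\{s\ge0\}$.

We first look at the cells next to the mirror. If $s(y)=0$, the boundary values of $u$ on the cell are odd. So $p_j(y)=0$ for $j\ne i,k$, and $p_k(y)=u(y+e_i)$. If $s(y)=1$, then $u(y+e_k)=0$ and $u\ge0$ at the other vertices of the cell. In both cases Lemma 2.2(a) gives
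\begin{equation}\label{layer}
p_k(y)\ge\frac1Nu(y+e_i)\ge N^{1-2l}\qquad\text{if }s(y)\in\{0,1\}.
\end{equation}
Oddness also gives $p_j(\sigma y)=-p_j(y)$ for $j\ne i,k$.

Now let $s(y)\ge1$. Then $y_i\ge1$, so \textit{$i$ does not belong to $Z(y)$}. By Lemma 2.3 and \eqref{Lu}, the functions $p_j$, $j\ne i$, therefore satisfy the closed system
\begin{equation}\label{system}
-Lp_j(y)+N\,1_{\{j\in Z(y)\}}p_j(y)-\sum_{a\in Z(y)}p_a(y)=r\,1_{\{y=(l-1)e_i\}}.
\end{equation}
Suppose that the set
$$E=\{(y,j):\ s(y)\ge1,\ j\ne i,\ p_j(y)<0\}$$
is not empty, and sum \eqref{system} over $E$. The right side is nonnegative.

In the sum of the terms $-Lp_j(y)$, the edges with both ends in $E$ cancel. What remains is the sum of $p_j(y)-p_j(y')$ over $(y,j)\in E$ and $y'\sim y$ with $(y',j)\notin E$. We claim that $p_j(y')\ge0$ in each such term. This is clear if $s(y')\ge1$, and we saw it above if $s(y')=0$. Otherwise $s(y)=1$ and $y'=\sigma y$ by \eqref{cross}. Then $j\ne k$ by \eqref{layer}, so $p_j(y')=-p_j(y)>0$. There is at least one such term, since $\Lambda_{l-1}$ is connected. Thus the terms $-Lp_j(y)$ have a negative sum.

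For a fixed $y$, put $E_y=\{j:(y,j)\in E\}$. The remaining terms at $y$ add up to
$$N\sum_{a\in Z(y)\cap E_y}p_a(y)-\#E_y\sum_{a\in Z(y)}p_a(y)\le(N-\#E_y)\sum_{a\in Z(y)\cap E_y}p_a(y)\le0.$$
So the left side has a negative sum, which is a contradiction. Hence $p_j\ge0$ on $\{s\ge0\}$.

Finally, if $s(y)\ge2$, then $p_k\ge0$ at all neighbors of $y$, and \eqref{system} gives $N^2p_k(y)\ge p_k(y-e_i+e_k)$. After at most $(l-1)/2$ such steps we reach a cell to which \eqref{layer} applies. Thus $p_k\ge N^{-3l}$. $\Box$

\textit{Proof of Theorem 1.2.} Let $y_k$ be a smallest coordinate of $y$. Proposition 3.1 applies to the pair $(i,k)$ for every $i\ne k$, so $m(y)>0$.

Let $c\in\mathbb R_0^N$. Replacing $c$ by $-c$ if necessary, we assume $c_k\le0$. Put $P=\{i:c_i>0\}$. Since $\sum c_i=0$,
$$\sum_{j\in P}(A_yc)_j=\sum_{i\ne k}c_i\,b_i,\qquad\text{where } b_i=\sum_{j\in P}(B_{ij}-B_{kj}).$$
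If $i\notin P$, then $b_i\le0$ by Proposition 3.1, and $c_i\le0$. If $i\in P$, then, because the rows of $B$ sum to zero and $k\notin P$,
$$b_i=\sum_{j\notin P}(B_{kj}-B_{ij})\ge B_{kk}-B_{ik}\ge m(y).$$
Therefore
$$\tfrac12\|A_yc\|\ge\sum_{j\in P}(A_yc)_j\ge m(y)\sum_{i\in P}c_i=\tfrac12m(y)\|c\|.$$
This proves \eqref{main}. It also shows that $tA_yc+(1-t)c\ne0$ for $c\ne0$ and $0\le t\le1$, since the coordinates in $P$ of this vector have a positive sum. So $\det A_y>0$. $\Box$

\textit{Remark.} If $i,i'\ne k$ and $y_{i'}\ge y_i$, then Proposition 3.1 for the pair $(i',i)$ gives $B_{i'k}\le B_{ik}$. Hence
\begin{equation}\label{second}
m(y)=B_{kk}(y)-B_{ik}(y)\quad\text{whenever } y_k\le y_i\le y_j\text{ for all }j\ne k,\ i\ne k.
\end{equation}

The next construction is a discrete relative of the change of sign of the Jacobian in three-dimensional conductivity [BMN].

\textit{Proof of Theorem 1.3.} We describe vertices and cells by their last $d$ coordinates. The cell $z\in\mathbb Z_{\ge0}^d$ then has the vertex $z$ and the $d$ vertices obtained by increasing one coordinate by $1$. Let $\mathcal W_1$ be the set of cells which are permutations of
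$$(n,0,\dots,0),\ \ 1\le n\le3,\qquad\text{or of}\qquad(4,q_2,\dots,q_d),\ \ 0\le q_a\le3,\ |q_a-q_b|\le1.$$
The union of these cells is connected. Let $C_1$ be the set of their vertices. It contains all neighbors of $v_1$, but not $v_1$. Let $\mathcal W_j$ and $C_j$ be the images under the exchange of the coordinates $1$ and $j$. On $C_1$ we have $x_1\ge l-3d-2\ge6$ and $x_j\le5$ for $j\ne1$. So the sets $C_j$ are disjoint.

For $W\ge1$, give weight $w_y=W$ to the cells in $\bigcup_j\mathcal W_j$, and weight $w_y=1$ to all others. By symmetry, the trace of $\sum_yw_y\mathcal E_0(f\circ F_y)$ on $V_0$ is $\tau\mathcal E_0$ for some $\tau>0$. The corner cells have weight $1$, and $1_{\{v_1\}}$ is not a minimizer, so $\tau<1$. Thus the factors $r_y=\tau/w_y$ define a symmetric regular harmonic structure. Let $h^W$ be its harmonic function with boundary values $\delta_{1j}$.

Let $y=(l-1-3d,3,\dots,3)$. By symmetry, $h^W(y+e_j)$ is the same for all $j\ge2$. It suffices to find $W$ for which the continuous function
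$$D(W)=h^W(y+e_1)-h^W(y+e_2)$$
vanishes. For $W=1$ we have $Nh_1-1=\sum_k(h_1-h_k)$, and $y_1$ is the largest coordinate. Proposition 3.1 gives $J_jh_1(y)<0$ for $j\ge2$, so $D(1)>0$.

As $W\to\infty$, $h^W$ converges on $V_1$ to the harmonic function $h^\infty$ of the network in which each $C_j$ is contracted to a point. In this network $C_1$ is the only neighbor of $v_1$. Hence $h^\infty(C_1)$ is positive, and it is the largest value of $h^\infty$ outside $v_1$. By the strong maximum principle, $h^\infty$ is strictly smaller at any vertex that can be joined to another corner by a path avoiding $C_1$.

The vertex $y+e_2$, that is $(4,3,\dots,3)$, lies in $C_1$. From $y+e_1$ take the path
$$(3,\dots,3,q),\ \ q=3,2,1,0,\qquad\text{followed by}\qquad(n,3,\dots,3,0),\ \ n=4,5,\dots,$$
until it reaches the face $x_1=0$, and continue in this face to a corner. A point of $C_1$ either has at most one of its last $d$ coordinates larger than $1$, or has one of them at least $4$ and the others within $2$ of each other. Since $d\ge3$, our path avoids $C_1$. So $D(W)<0$ for large $W$, and $D$ has a zero. $\Box$

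\section{Existence and continuity of the gradients}

In this section, we prove Theorem 1.5. We begin with the identity that produces the threshold $l>d$.

For $y\in\Lambda_{l-1}$, put $\theta(y)=1$ if the smallest coordinate of $y$ occurs more than once. Otherwise put $\theta(y)=t/(t+1)$, where $t\ge0$ is the number of coordinates that exceed the smallest by exactly $1$.

\textbf{Proposition 4.1.} \textit{We have $\sum_y\theta(y)m(y)=r$. Consequently,
$$\sum_ym(y)=r\ \ \text{if }l\le d,\qquad\qquad\sum_ym(y)>r\ \ \text{if }l>d.$$}

\textit{Proof.} Let $I(x)$ be the set of indices of the smallest coordinates of $x$, and put $g_i(x)=1_{\{i\in I(x)\}}/\#I(x)$. Apply \eqref{flux} to $g=g_i$ and sum over $i$. Since $g_i(le_i)=0$, and $g_i(le_a)=1/(N-1)$ for $a\ne i$, the right side is $-r$. The rows of $B$ sum to zero, so the cell $y$ contributes
$$\sum_j\sum_iB_{ij}(y)\bigl(g_i(y+e_j)-g_i(y)\bigr)$$
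to the left side. Only the indices $j\in I(y)$ give nonzero terms.

Suppose $\#I(y)=n\ge2$ and $j\in I(y)$. Then $I(y+e_j)=I(y)\setminus\{j\}$, and by \eqref{second}, $B_{ij}=B_{jj}-m(y)$ for all $i$ in this set. The inner sum equals $-m(y)/n$, so the cell contributes $-m(y)$.

Suppose $I(y)=\{k\}$. Then $I(y+e_k)$ consists of $k$ and the $t$ indices $i$ with $y_i=y_k+1$. For these, $B_{ik}=B_{kk}-m(y)$ by \eqref{second}. So the cell contributes $-m(y)\,t/(t+1)$. This proves the identity.

If $l\le d$, every cell has at least two zero coordinates, so $\theta\equiv1$. If $l>d$, then $\theta<1$ at the cell $(l-d,1,\dots,1,0)$, and $m>0$ there. $\Box$

\textbf{Lemma 4.2.} \textit{(a) Suppose that $y_i=y_k$ are two smallest coordinates of $y$. Then $u\circ F_y=m(y)u$, and for every harmonic $h$,
$$h(F_yv_i)-h(F_yv_k)=m(y)\bigl(h(v_i)-h(v_k)\bigr).$$}

\textit{(b) Let $y=(l-1)e_j$. Then $A_y$ is multiplication by $m(y)$ on $\{c:c_j=0\}$, and multiplication by $r$ on the orthogonal line. Moreover, $m(y)<r$.}

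\textit{Proof.} (a) $A_y$ commutes with $\sigma$, whose $(-1)$-eigenspace is spanned by $e_i-e_k$. So $e_i-e_k$ is both a left and a right eigenvector. The eigenvalue is $B_{kk}-B_{ik}$, which is $m(y)$ by \eqref{second}.

(b) The first claim follows from (a). The orthogonal line is invariant by symmetry. Taking $g=1_{\{le_j\}}$ in \eqref{flux} gives $(A_yc)_j=rc_j$. Finally, $Nm(y)\le r$ by Proposition 4.1. $\Box$

The next lemma is a version of Teplyaev's convergence argument in [T], and we include the proof. Given $\mu$ and $\omega$, put $P_y=r\mu_yA_y^{-1}$ and
$$\rho_n=r^n\mu_{\omega_1}\cdots\mu_{\omega_n},\qquad\Pi_{q,n}=\|P_{\omega_{q+1}}\cdots P_{\omega_n}\|\quad(0\le q\le n),$$
with $\Pi_{n,n}=1$. By Theorem 1.2, $\|P_y\|\le r\mu_y/m(y)$.

\textbf{Lemma 4.3.} \textit{Suppose there are $\eta<1$ and a sequence $\varepsilon_n=o(n)$ with $\Pi_{q,n}\le\eta^{n-q}e^{\varepsilon_n}$ for all $q\le n$. Then every $f\in\dom(\Delta_\mu)$ is differentiable at $\omega$. If this holds for all $\omega$ with the same $\eta$ and with $\varepsilon_n=0$, then $T_\omega f$ is continuous in $\omega$.}

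\textit{Proof.} The Green's operator is bounded on $C(K)$. By scaling of the Laplacian, this gives $|f-T_n|\le C\rho_n$ on $K_n$, where $C$ is a multiple of $\|\Delta_\mu f\|_\infty$. So the harmonic function $T_{n+1}-T_n$ is $O(\rho_n)$ on $K_{n+1}$. Applying the inverse matrices, we get
$$\sup_{K_q}|T_{n+1}-T_n|\le C\rho_q\Pi_{q,n}\qquad(q\le n).$$
With $q=0$, this shows that $T_n$ converges. For general $q$ it gives
$$\sup_{K_q}|f-T_\omega f|\le C\rho_q\sum_{n\ge q}\Pi_{q,n}\le\rho_qe^{o(q)}.$$
On the other hand, a nonconstant harmonic $h$ satisfies
$$\osc_{K_q}h\ge c_h\,\rho_q/\Pi_{0,q}\ge\rho_q\,\eta^{-q}e^{-o(q)}.$$
So $f$ is differentiable at $\omega$. Under the last hypothesis, the convergence of $T_n$ is uniform in $\omega$, and $T_n$ depends only on $\omega_1,\dots,\omega_n$. $\Box$

\textit{Proof of Theorem 1.5.} (a) For $\mu=\mu^*$ we have $\|P_y\|\le r/\sum_{y'}m(y')$, which is less than $1$ by Proposition 4.1. Lemma 4.3 applies with $\varepsilon_n=0$.

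(b) Now $r\mu^*_y=m(y)$, so $\|P_y\|\le1$ for all $y$. Let $y=(l-1)e_j$. By Lemma 4.2(b), $P_y$ fixes the vectors with $c_j=0$, and it strictly decreases the Euclidean length of every other vector. Hence the product of the $N$ corner matrices has Euclidean norm less than $1$. A high power of this product gives a word $w$, of some length $b$, with $\|P_{w_1}\cdots P_{w_b}\|\le1/2$.

Cut $\omega$ into blocks of length $b$, and let $S_n$ count the blocks equal to $w$ within the first $n$ letters. Then $\Pi_{q,n}\le2^{1-(S_n-S_q)}$. By the law of large numbers, $S_n/n$ converges almost surely to a positive constant. So Lemma 4.3 applies at almost every $\omega$.

(c) Since $\sum_yr\mu_y=r=\sum_ym(y)$, there is a cell $y$ with $r\mu_y\ge m(y)$. Write $\lambda=m(y)$, choose $i\ne k$ with $y_i=y_k=0$, and let $\omega=(y,y,\dots)$. Let $G$ be the Green's function for the Dirichlet problem on $K$, and put
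$$\phi_n=G(F_y^nv_i,\cdot)-G(F_y^nv_k,\cdot).$$
For $g\in C(K)$, the function $f=\int G(\cdot,z)g(z)\,d\mu(z)$ belongs to $\dom(\Delta_\mu)$. By Lemma 4.2(a), its interpolants satisfy
\begin{equation}\label{func}
T_n(v_i)-T_n(v_k)=\lambda^{-n}\int\phi_ng\,d\mu.
\end{equation}

The self-similarity of $G$ (see [Ki2]) reads
$$G(F_yx,z)=\sum_jh_j(x)G(F_yv_j,z)+rG(x,F_y^{-1}z)\,1_{F_yK}(z).$$
Subtract this identity at $x=F_y^nv_k$ from the one at $x=F_y^nv_i$. Since $u(F_y^nv_i)=\lambda^n$, we get
$$\phi_{n+1}=\lambda^n\phi_1+r\,(\phi_n\circ F_y^{-1})\,1_{F_yK}.$$
The function $\phi_1$ is nonzero, odd, and harmonic on the cells of level one. It vanishes on $V_0$, and $L\phi_1\le0$ on $\{s>0\}\setminus\{le_i\}$. By Lemmas 2.1 and 2.2(b), $\phi_1\ge0$ on $K\cap\{s\ge0\}$. As $F_y$ preserves the sign of $s$, the same holds for every $\phi_n$. So there is no cancellation in the recursion, and
$$\|\phi_{n+1}\|_{L^1(\mu)}=\lambda^n\|\phi_1\|_{L^1(\mu)}+r\mu_y\|\phi_n\|_{L^1(\mu)}.$$
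Since $r\mu_y\ge\lambda$, this gives $\|\phi_n\|_{L^1(\mu)}\ge n\lambda^{n-1}\|\phi_1\|_{L^1(\mu)}$. By the uniform boundedness principle, there is $g\in C(K)$ for which \eqref{func} is unbounded. The corresponding $f$ has no gradient at $\omega$. $\Box$

\textit{Example 4.4.} (1) For $d=2$, $l=3$, we have $r=7/15$, and $m$ equals $1/15$ on the three corner cells and $2/15$ on the other three. So $\mu^*$ has the weights $1/9$ and $2/9$. The hypothesis of [CQ1, Theorem 1.5(b)] says here that $r\mu_y<1/15$ on the corner cells. It fails for the standard measure, but holds for $\mu^*$. By Lemma 4.2(b), $\mu^*$ satisfies this hypothesis whenever $l>d$.

(2) For $d=2$, $l=4$, we have $r=41/103$. The values of $m$ at $(3,0,0)$, $(2,1,0)$ and $(1,1,1)$ are $3/103$, $6/103$ and $14/103$. Proposition 4.1 reads $3\cdot3+6\cdot\frac12\cdot6+14=41$.

(3) For $d=l=3$, we have $r=9/16$, and $m$ equals $3/64$ on four cells and $1/16$ on six cells. These values add up to $r$.

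Let $\nu_f$ denote the energy measure of $f\in\dom(\mathcal E)$. Hino [H1] derived the next statement from nondegeneracy, so it now holds on all gaskets. We give a short proof for the convenience of the reader.

\textbf{Corollary 4.5.} \textit{For all $d$ and $l$, if $h$ is a nonconstant harmonic function, then $\nu_f\ll\nu_h$ for every $f\in\dom(\mathcal E)$.}

\textit{Proof.} Energy measures have no atoms, $\nu_f(F_wE)=r^{-|w|}\nu_{f\circ F_w}(E)$, and $f\mapsto\nu_f$ is continuous in total variation. Piecewise harmonic functions are dense, and $h\circ F_w$ is nonconstant by Theorem 1.2. So we may assume that $f$ is harmonic and nonconstant.

Let $\Theta(f,h)$ be the mass of the minimum of the two probability measures $\nu_f/\nu_f(K)$ and $\nu_h/\nu_h(K)$. It depends continuously on the directions of $f$ and $h$ in $\mathbb R_0^N$. Suppose $\Theta(f,h)=0$. This persists when both functions are composed with any $F_w$. By Lemma 4.2(b), repeated restriction to the $j$-th corner cell makes the direction of $c$ converge to that of $h_j$, provided $c_j\ne0$. After finitely many such restrictions, we may assume that all coordinates of $f$ in $\mathbb R_0^N$ are nonzero. Now use a corner $j$ at which the coordinate of $h$ is nonzero. In the limit $\Theta(h_j,h_j)=0$, which is absurd.

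By compactness, $\Theta\ge\Theta_0>0$. Suppose $\nu_h(E)=0<\nu_f(E)$. By martingale convergence, some cell satisfies $\nu_f(E\cap F_wK)>(1-\Theta_0)\nu_f(F_wK)$. Then $\Theta(f\circ F_w,h\circ F_w)<\Theta_0$, a contradiction. $\Box$

Thus any nonconstant harmonic function can serve as the coordinate $h$ in Hino's derivative $df/dh$.

\section{On the standard measure}

In this section, we prove Theorem 1.6. Let $M=\#\Lambda_{l-1}$, so that the standard weights are $1/M$. All constants in this section depend only on $d$. In particular, $M$ is comparable to $l^d$.

\textbf{Proposition 5.1.} \textit{We have
$$\frac1M\sum_y\log m(y)\ge\log\frac{rl}M-C.$$}

We will use the elliptic Harnack inequality on graphs. By Delmotte [D], on a graph of bounded degree with volume doubling and the scale invariant Poincar\'e inequality, a function which is nonnegative and harmonic on a ball has comparable values on the concentric ball of half the radius.

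If we omit the $i$-th coordinate, the part of $\Lambda_n$ where $x_i\ge1$ becomes a part of the graph $\mathbb Z_{\ge0}^d$ with edges $z\sim z+e_a$ and $z+e_a\sim z+e_b$. This graph is bi-Lipschitz equivalent to the usual orthant, so it satisfies Delmotte's hypotheses. Hence the Harnack inequality holds on all balls contained in $\{x_i\ge1\}$, uniformly in $n$.

\textit{Proof of Proposition 5.1.} By Theorem 1.2, we may assume that $l$ is large. Fix $i\ne k$, and put $p=B_{kk}-B_{ik}$ and $\kappa=rl^{1-d}$. Each $m(y)$ equals $p(y)$ for some pair with $y_i\ge y_k$, and $\kappa$ is comparable to $rl/M$. So it suffices to prove
\begin{equation}\label{goal}
\sum_{y:\,s(y)\ge0}\log^+\frac\kappa{p(y)}\le Cl^d.
\end{equation}

\textit{Step 1: the size of $u$.} Let $\Sigma=\{x\in\Lambda_l:0.6l\le x_i\le0.9l\}$ and $t=\max_\Sigma u$. Testing \eqref{Lu} against $\min(u^+,t)$ shows that the edges in $\Sigma$ carry at most $Nrt$ of the energy of $u$. Let $\varphi$ be the function of $x_i$ which is $0$ for $x_i\le0.7l$, is $1$ for $x_i\ge0.8l$, and is linear in between. Then $\mathcal D(\varphi,\varphi)\le Cl^{d-2}$, and $\varphi$ varies only on edges in $\Sigma$. Hence
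$$(Nr)^2=\mathcal D(u,\varphi)^2\le Nrt\cdot Cl^{d-2},$$
that is, $t\ge c\kappa l$.

Put $\epsilon=1/(20N\sqrt d)$. The set $\{s\ge\epsilon l,\ x_i\le0.9l\}$ contains $\Sigma$, and any two of its points are joined within it by a path of length at most $3l$. The function $u$ is positive and harmonic within distance $\epsilon l/10$ of this set. A bounded number of applications of the Harnack inequality gives
\begin{equation}\label{bulk}
u\ge c\kappa l\qquad\text{on }\{s\ge\epsilon l,\ x_i\le0.9l\}.
\end{equation}

\textit{Step 2: the middle of the mirror.} Let $\pi$ be the orthogonal projection of $\mathbb R^N$ onto $\{z:\sum z_j=0,\ z_i=z_k\}$, and put $R=l/(10N)$. Where $|\pi x|\le3R$ and $|s|\le R$, all coordinates are positive and $x_i\le0.9l$. There, on both $\Lambda_l$ and $\Lambda_{l-1}$,
$$Ls=0,\qquad Ls^2=4N,\qquad Ls^3=12Ns,$$
$$L|\pi x|^2=2N(d-1),\qquad L(s|\pi x|^2)=2N(d-1)s.$$
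So the odd function $\psi=s(R^2+ds^2-|\pi x|^2)$ satisfies $L\psi\ge0$ on
$$\Omega=\{x\in\Lambda_l:\ 0<s<R/\sqrt d-2,\ |\pi x|<2R\}.$$
Consider a neighbor of $\Omega$ in $\{s>0\}\setminus\Omega$. Either $|\pi x|\ge2R$, and then $\psi\le0$. Or $s\ge R/\sqrt d-2$, and then $\psi\le2R^3$ and \eqref{bulk} applies. By Lemma 2.1, $u\ge c\kappa l\,\psi/R^3$ on $\Omega$. In particular, $u\ge c\kappa$ at the points with $s\in\{1,2\}$ and $|\pi x|\le R/2$. By \eqref{layer},
\begin{equation}\label{mirror}
p(y)\ge c\kappa\qquad\text{if }s(y)\in\{0,1\}\text{ and }|\pi y|\le R/3.
\end{equation}

\textit{Step 3: an interior cell.} Put $\varrho(y)=\min(s(y),y_1,\dots,y_N)$. By Proposition 3.1, $p>0$ on $\{s\ge0\}$. By \eqref{system}, $Lp=0$ where $\varrho\ge1$. The function
$$\chi=R^2/32-|\pi y|^2+ds^2-(d+1)Rs$$
satisfies $L\chi\ge0$ on
$$\Omega'=\{y\in\Lambda_{l-1}:\ 2\le s<R/32,\ |\pi y|<R/4\},$$
and $\chi\le R^2/32-|\pi y|^2-Rs$ for $0\le s\le R$. So at each neighbor of $\Omega'$ outside $\Omega'$, either $\chi\le0$ or \eqref{mirror} applies. The maximum principle gives $p\ge c\kappa\chi/R^2$ on $\Omega'$. Choose a cell $y^0$ at bounded distance from the point with $\pi y=0$ and $s=R/(100(d+1))$. Then $\chi(y^0)\ge R^2/100$, so
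$$p(y^0)\ge c\kappa,\qquad\varrho(y^0)\ge cl.$$

\textit{Step 4: all cells.} The function $\varrho$ is concave and Lipschitz. On the segment from $y$ to $y^0$, it is therefore at least $(1-\tau)\varrho(y)+c\tau l$ at the parameter $\tau\in[0,1]$. If $\varrho(y)\ge C_0$, with $C_0$ large, we can follow this segment by a chain of at most $C\log(2l/\varrho(y))$ Harnack balls. Hence
$$\log^+\frac\kappa{p(y)}\le C\log\frac{2l}{\varrho(y)}.$$
If $0\le\varrho(y)<C_0$, the left side is at most $3l\log N$, by Proposition 3.1. Each value of $\varrho$ is taken by at most $Cl^{d-1}$ cells. So the sum in \eqref{goal} is at most
$$Cl^{d-1}\Bigl(C_0l+\sum_{n=1}^l\log\frac{2l}n\Bigr)\le Cl^d.\qquad\Box$$

\textit{Proof of Theorem 1.6.} We have $\|P_y\|\le r/(Mm(y))$. By Proposition 5.1, the mean of $\log\bigl(r/(Mm(y))\bigr)$ is at most $C-\log l$, which is negative for large $l$. By the law of large numbers, the hypothesis of Lemma 4.3 holds at almost every address. $\Box$

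\textit{Remark.} Proposition 5.1 is sharp up to the constant. By Proposition 3.1, the matrix of $A_y$ in the basis $\{e_i-e_k\}_{i\ne k}$, where $y_k$ is smallest, has diagonal entries at least $m(y)$. Taking $g(x)=x_i$ in \eqref{flux} and summing over $i$ gives $\sum_y\operatorname{tr}A_y=d\,rl$. Hence $\sum_ym(y)\le rl$.

We close with two problems that we have not solved. First, for the standard measure, our results cover $l=2$ and $l\ge l_0(d)$. Does almost everywhere differentiability hold at the finitely many levels in between? When $l\le d$, Proposition 4.1 and Jensen's inequality show that the bound $\|A_y^{-1}\|\le1/m(y)$ alone cannot decide this. Second, Theorem 1.2 says that the harmonic coordinates $(h_1,\dots,h_N)$ map the vertices of every cell to the vertices of a nondegenerate simplex. Are they injective on $K$ for all $d$ and $l$, as Kigami [Ki1] proved for $l=2$?

\end{document}
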